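\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathptmx}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\SDet}{SDet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Trp}{\operatorname{Tr}'}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\USp}{\mathrm{USp}}

\begin{document}
\title{Superbosonization from Cauchy's integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superbosonization formula of Littelmann, Sommers and Zirnbauer
converts the Berezin integral of a $\U_n$-, $\Or_n$- or
$\USp_n$-invariant function into an integral over supermatrices whose
size does not depend on $n$. We obtain it by a direct calculation: the
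fermion-fermion block is inserted into Cauchy's integral formula for
matrices, and the orbitals are then integrated out one at a time by the
binomial theorem. The three symmetry classes are treated together, and
the normalization constant comes out of the calculation. Integrability
is the only decay condition required.
\end{abstract}
\maketitle

\section{Introduction and overview}

In the supersymmetry approach to random matrices, averages of Green's
functions are written as integrals over $n$ supervectors, one for each
orbital. If the ensemble is invariant under a classical compact group,
the integrand depends on these vectors only through a supermatrix $Q$ of
scalar products. Superbosonization makes $Q$ the variable of
integration, after which $n$ enters the integrand only as an exponent.
For commuting variables alone this step is due to Wishart
\cite{Wishart} (see also Fyodorov \cite{Fyodorov}), and for
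anti-commuting variables with unitary symmetry to Kawamoto and Smit
\cite{KS}. The general formula, anticipated in \cite{EST} and elsewhere,
was proved by Littelmann, Sommers and Zirnbauer \cite{LSZ}.

The difficulty lies in the fermion-fermion block, where a nilpotent
matrix has to be traded for a unitary one. In \cite{LSZ} this takes
three stages. (i) Howe duality and a multiplicity-one theorem give a
purely fermionic formula, up to an unknown constant. (ii) The constant
is found by supersymmetric localization. (iii) The fermionic formula is
coupled to the bosons, and its contour is shifted by a nilpotent matrix.
The shortest earlier argument known to us is that of Sommers
\cite{Sommers}, written out for $\Or_n$ and extended in \cite{KSG}. It
keeps the three stages, but does (i) by testing on exponentials and
rescaling, and (ii) by diagonalizing and evaluating a contour integral
of Selberg type. For $\U_n$ there are further proofs by Bunder et al.\
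\cite{Bunder} (for $p=q=n$), by Basile and Akemann \cite{BA}, and by
Alldridge and Shaikh \cite{AS}, who compare Laplace transforms of
superdistributions.

We replace the three stages by one calculation. Cauchy's formula trades
the nilpotent matrix for a unitary one at the outset, before any
anti-commuting variable has been integrated. The orbitals not occupied
by the bosons then occur only in the Cauchy kernel, which is a power of
a determinant. Integrating over one such orbital changes the exponent by
one step and produces an explicit numerical factor. When all of them are
gone, the superbosonization formula stands there with its constant.
There are no test functions, no eigenvalue integrals and no unknown
constant in the fermionic sector, and no representation theory is used.

The individual tools are old. The polar coordinates and the separation
of occupied from unoccupied orbitals are as in \cite{LSZ,Sommers}. The
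matrix Cauchy formula is found in Hua's book \cite{Hua}; our proof of it
is the integration by parts that also underlies \cite[Sect.~4.7]{LSZ}.
Cauchy integrals were used for unitary superbosonization in \cite{BA},
and \cite{AS} points out that the case $p=0$, $q=1$ is the ordinary
Cauchy formula. The one-orbital integral is a form of Cayley's identity,
and we evaluate it by the low-rank device of Caracciolo, Sokal and
Sportiello \cite{CSS}. Our contribution is the way these tools are
combined. All of them are proved below, and no result of the papers just
cited is assumed.

The rest of this section states the formula and runs through the proof
in the smallest case. Sect.~\ref{s:BB} deals with the commuting
variables, Sect.~\ref{s:FF} with the anti-commuting ones, and
Sect.~\ref{s:susy} puts the two together. The volumes of some spheres
and groups are collected in the Appendix.

\subsection{Basic setting}

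The symmetry group $K_n$ determines four integers:
\[
\begin{array}{c|cccc}
K_n & m & \kappa & h & \alpha=\kappa/h\\ \hline
\U_n & 0&1&1&1\\
\Or_n & 1&2&1&2\\
\USp_n & -1&2&2&1
\end{array}
\]
The dimension $n$ is a multiple of $h$. We put $\Trp=\kappa^{-1}\Tr$,
and give every space of matrices the Euclidean norm
$\|M\|^2=\Trp M^\dagger M$.

Let $Z$ be a complex $n\times p$ matrix, and let $\zeta$ and
$\tilde\zeta$ be $n\times q$ and $q\times n$ matrices of independent
Grassmann generators. The index running from $1$ to $n$ labels the
\emph{orbitals}. Denote by $\Omega_n$ the product of all the derivatives
$\partial^2/\partial\zeta^j_e\,\partial\tilde\zeta^e_j$, so that
$\Omega_n[e^{\Tr\tilde\zeta\zeta}]=1$. The integral to be transformed is
\begin{equation}\label{e:int}
\int f:=2^{pn}(2\pi)^{-qn}\int\Omega_n[f]\,dZ ,\qquad
dZ=\prod_{j,c} d\operatorname{Re}Z^j_c\;d\operatorname{Im}Z^j_c .
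\end{equation}
The integrand has the form
\begin{equation}\label{e:lift}
f=F\begin{pmatrix}B^\dagger B&B^\dagger\Phi\\
\tilde\Phi B&\tilde\Phi\Phi\end{pmatrix},
\end{equation}
where $F$ is a function of a supermatrix
$Q=\left(\begin{smallmatrix}x&\sigma\\ \tau&y\end{smallmatrix}\right)$
with $x\in W^0$ and $y\in W^1$. The matrices $B,\Phi,\tilde\Phi$ and the
spaces $W^0,W^1$ are as follows.

\subsubsection{Unitary symmetry}
Here $B=Z$, $\Phi=\zeta$ and $\tilde\Phi=\tilde\zeta$. The spaces $W^0$
and $W^1$ consist of all complex $p\times p$ and $q\times q$ matrices.
The entries of $\sigma$ and $\tau$ are independent generators.

\subsubsection{Orthogonal or symplectic symmetry}
Let $t_s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$t_a=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, with
square blocks of the size required. The group $K_n$ consists of the
unitary $k$ with $k^\tp\beta k=\beta$, where $\beta=1$ for $\Or_n$, and
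$\beta$ is a direct sum of $2\times2$ matrices $t_a$ for $\USp_n$. Put
$(t_0,t_1)=(t_s,t_a)$ for $\Or_n$ and $(t_0,t_1)=(t_a,t_s)$ for
$\USp_n$. Then
\begin{equation}\label{e:Phi}
B=(Z,\ \beta^{-1}\bar Z),\qquad
\Phi=(\zeta,\ \beta^{-1}\tilde\zeta^\tp),\qquad
\tilde\Phi=\begin{pmatrix}\tilde\zeta\\-\zeta^\tp\beta\end{pmatrix}
=-t_1\Phi^\tp\beta .
\end{equation}
The spaces $W^0$ and $W^1$ consist of the $2p\times2p$ matrices with
$x=t_0x^\tp t_0^{-1}$ and the $2q\times 2q$ matrices with
$y=t_1y^\tp t_1^{-1}$. The entries of $\sigma$ are independent
generators, and $\tau=-t_1\sigma^\tp t_0^{-1}$. The supermatrix in
\eqref{e:lift} satisfies these relations.

In all three cases $f$ is unchanged by
$(Z,\zeta,\tilde\zeta)\mapsto(kZ,k\zeta,\tilde\zeta k^{-1})$ with
$k\in K_n$. So is $\Omega_n$, because the substitution of generators has
determinant one. Hence $\Omega_n[f]$ is a $K_n$-invariant function of
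$Z$.

\subsection{Statement of the formula}

Let $D^0$ be the set of positive definite Hermitian matrices in $W^0$,
and $D^1$ the set of unitary matrices in $W^1$. For $\U_n$, the group
$G=\mathrm{GL}_p(\mathbb C)$ acts on $D^0$ by $x\mapsto g^\dagger xg$,
and $\U_q$ acts on $D^1$ by $y\mapsto ky$. In the other two cases
$G=\{g\in\mathrm{GL}_{2p}(\mathbb C): t_0\bar g=gt_0\}$ acts on $D^0$ by
the same rule, and $\U_{2q}$ acts on $D^1$ by
$y\mapsto ky\,t_1k^\tp t_1^{-1}$. These actions are transitive. We write
$d\mu$ for the invariant measure on either space that agrees at the
identity with the volume element of $\|\cdot\|$. The volume of $K_n$
refers to the same norm on its Lie algebra, and $\vol(K_0)=1$. These are
the conventions of \cite[Sects.~3.4 and 4.6]{LSZ}.

Let $\Omega_\sigma$ be the product of the derivatives with respect to
the generators in $\sigma$ and $\tau$, with the sign fixed by
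\begin{equation}\label{e:sign}
\Omega_\sigma\big[e^{\Trp\tau\sigma}\big]=1 .
\end{equation}
This is the sign chosen in \cite[Sect.~1.2]{LSZ}: for $\U_n$ that is
immediate, and otherwise it is read off from
$\Trp\tau\sigma=\sum_{c,e}(\sigma^{c+p}_{e+q}\sigma^c_e
+m\,\sigma^c_{e+q}\sigma^{c+p}_e)$. Define
\[
J=\frac{\Det^q(x-\sigma y^{-1}\tau)\,\Det^p(y-\tau x^{-1}\sigma)}
{\Det^{m/2}(1-x^{-1}\sigma y^{-1}\tau)},\qquad
\SDet Q=\frac{\Det x}{\Det(y-\tau x^{-1}\sigma)} .
\]
For $n\ge\kappa p$ the superbosonization formula reads
\begin{equation}\label{e:main}
\int f=\frac{2^{(q-p)m}}{(2\pi)^{\kappa pq}}\,
\frac{\vol(K_n)}{\vol(K_{n-\kappa p+\kappa q})}
\int_{D^0}\!\int_{D^1}\Omega_\sigma
\big[J\,\SDet^{n/\kappa}(Q)\,F(Q)\big]\,d\mu(y)\,d\mu(x).
\end{equation}
Powers of $\Det x$ are positive. For $\Or_n$, the root $\Det^{1/2}y$ is
the polynomial $\operatorname{Pf}(yt_1)/\operatorname{Pf}(t_1)$. For $M$
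small or nilpotent, $\Det^s(1-M)$ means $\exp(s\Tr\log(1-M))$.

One rule for determinants will be used twice. If $M$ and $N$ are
rectangular matrices with odd entries, then $\Tr(MN)^j=-\Tr(NM)^j$ for
$j\geq1$, and therefore
\begin{equation}\label{e:flip}
\Det(1-MN)=\Det^{-1}(1-NM).
\end{equation}

\subsection{An illustration}

Take $K_n=\U_n$ and $p=q=1$. Rotate $Z$ to $(\sqrt x,0,\dots,0)^\tp$, so
that the boson occupies the first orbital. Then
$\sigma=\sqrt x\,\zeta^1$, $\tau=\sqrt x\,\tilde\zeta_1$, and Cauchy's
formula gives
\[
f=\oint\frac{dy}{2\pi i}\;
\frac{F(Q)}{y-\tau\sigma/x-\sum_{j\ge2}\tilde\zeta_j\zeta^j}\,.
\]
Each of the other $n-1$ orbitals is removed by
$\partial_\zeta\partial_{\tilde\zeta}(u-\tilde\zeta\zeta)^{-s}
=s\,u^{-s-1}$, whence
\[
\Omega_n[f]=(n-1)!\;x\oint\frac{dy}{2\pi i}\;
\Omega_\sigma\!\left[\frac{F(Q)}{(y-\tau\sigma/x)^n}\right].
\]
Polar coordinates turn $\pi^{-n}dZ$ into $x^{n-1}dx/(n-1)!$, and since
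$J=xy$ we have arrived at \eqref{e:main}. The general proof consists of
the same steps.

\section{Polar coordinates in the boson-boson sector}\label{s:BB}

From now on $L:=n-\kappa p\ge0$. The map $Z\mapsto B$ is real-linear and
satisfies $\|B\|^2=\Tr Z^\dagger Z$. For $\Or_n$ and $\USp_n$ its image
is given by the reality condition $\beta^{-1}\bar B=Bt_0$. Thus, in
suitable unitary bases, $B$ runs through the complex $n\times p$, the
real $n\times2p$, or the quaternionic $(n/2)\times p$ matrices. The
group $G$ is the general linear group acting on these from the right,
and $D^0$ is the set of its positive elements.

Fix one such matrix $B_0$ whose last $L$ rows vanish and which satisfies
$B_0^\dagger B_0=1$. By the Gram--Schmidt process, every $B$ of full
rank can be written as $kB_0\sqrt x$. Here $x=B^\dagger B\in D^0$, and
$k\in K_n$ is unique modulo the group $K_L$ of the last $L$ orbitals.

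\begin{lem}\label{l:polar}
For a measurable $K_n$-invariant function $\psi$ of $B$,
\[
\int\psi\,dZ=2^{-p(n+m)}\frac{\vol(K_n)}{\vol(K_L)}
\int_{D^0}\psi(B_0\sqrt x)\,\Det^{n/\kappa}(x)\,d\mu(x),
\]
where one side converges absolutely if and only if the other does.
\end{lem}

\begin{proof}
The map $B\mapsto Bg$, $g\in G$, multiplies $dZ$ by
$|\Det g|^{2n/\kappa}$ and sends $x$ to $g^\dagger xg$. So the image of
$dZ$ under $B\mapsto x$ is a constant times
$\Det^{n/\kappa}(x)\,d\mu(x)$. The constant is $\vol(K_n)/\vol(K_L)$
times the Jacobian of $(kK_L,x)\mapsto kB_0\sqrt x$ at $k=1$, $x=1$. In
a basis where $B_0=\binom10$, the differential there is
\begin{equation}\label{e:diff}
\left(\begin{pmatrix}a&-c^\dagger\\c&0\end{pmatrix},\,H\right)
\longmapsto\begin{pmatrix}a+H/2\\c\end{pmatrix}
\qquad(a^\dagger=-a,\ H^\dagger=H).
\end{equation}
The squared norm is $\|a\|^2+2\|c\|^2+\|H\|^2$ on the left and
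$\|a\|^2+\|c\|^2+\frac14\|H\|^2$ on the right. As $c$ has $2pL$ real
components and $H$ has $p(\kappa p+m)$, the Jacobian is
$2^{-pL-p(\kappa p+m)}=2^{-p(n+m)}$.
\end{proof}

\section{Cauchy's formula in the fermion-fermion sector}\label{s:FF}

Put $r=q-m/2$, so that $\dim W^1=\kappa q\,r$. Let $\mathcal U$ be an
open neighborhood of the closed unit ball of $W^1$ for the operator
norm. By a \emph{nilpotent element} of $W^1$ we mean one whose
coordinates are even nilpotent elements of a Grassmann algebra.
Functions are evaluated on such elements by Taylor expansion.

\subsection{The Cauchy kernel}

\begin{lem}\label{l:cauchy}
If $F$ is holomorphic on $\mathcal U$ and $w\in W^1$ is small or
nilpotent, then
\[
F(w)=\frac1{\vol(D^1)}\int_{D^1}F(y)\,\Det^{-r}(1-y^{-1}w)\,d\mu(y).
\]
\end{lem}

\begin{proof}
It suffices to treat small $w$ and then compare Taylor series. Let $dy$
be a constant holomorphic volume form on $W^1$. The action of
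$k\in\U_{\kappa q}$ multiplies $\Det y$ by $\Det^\kappa k$. It also
multiplies $dy$ by a power of $\Det k$, and scalar $k$ show that this
power is $\Det^{\kappa r}k$. So $\Det^{-r}(y)\,dy$ is invariant, up to a
sign if $r$ is not an integer. The tangent spaces of $D^1$ are real
forms of $W^1$: at the identity we have the anti-Hermitian elements.
Hence, locally on $D^1$, the form $\Det^{-r}(y)\,dy$ restricts to a
non-zero constant times $d\mu$. Moreover, the constant vector $w$ is a
complex vector field tangent to $D^1$.

For $u$ holomorphic near $D^1$, the divergence of the field $uw$ with
respect to $d\mu$ is therefore
\[
\operatorname{div}(uw)=\Det^r(y)\;\partial_w\big(\Det^{-r}(y)\,u\big),
\]
whichever branch is taken. Its integral over the closed manifold $D^1$
is zero; the divergence theorem for densities needs no orientation. Now
let
\[
u_\lambda(y)=F(y+\lambda w)\,
\Det^{-r}\big(1-(1-\lambda)y^{-1}w\big),\qquad0\le\lambda\le1 .
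\]
Locally $\Det^{-r}(y)\,u_\lambda(y)$ is a function of $y+\lambda w$
alone, so $\partial_\lambda u_\lambda=\operatorname{div}(u_\lambda w)$.
It follows that $\int u_0\,d\mu=\int u_1\,d\mu=\int F(y+w)\,d\mu(y)$.
Since $d\mu$ is invariant under $y\mapsto e^{i\theta}y$, averaging over
$\theta$ shows that the last integral is $\vol(D^1)F(w)$.
\end{proof}

\subsection{Integrating out one orbital}

Group the orbitals into \emph{cells} of size $h$: single orbitals for
$\U_n$ and $\Or_n$, and the pairs coupled by $\beta$ for $\USp_n$. For a
given cell, let $\varphi$ be the corresponding $h$ rows of $\Phi$ and
$\tilde\varphi$ the corresponding columns of $\tilde\Phi$. They involve
only the $2qh$ generators of that cell, whose Berezin integral is
$\Omega_h$. The matrix $\eta=\tilde\varphi\varphi$ is a nilpotent
element of $W^1$, and $\tilde\Phi\Phi$ is the sum of the $\eta$ over all
cells.

\begin{lem}\label{l:cell}
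For $A\in W^1$ and $s\in\mathbb C$,
\[
\Omega_h\big[\Det^{-s/\kappa}(1-A\eta)\big]
=\Det^{1/\alpha}(A)\prod_{i=0}^{qh-1}(s-\alpha i).
\]
\end{lem}

\begin{proof}
Let $\nu=\Trp A\eta$. The $h\times h$ matrix $\varphi A\tilde\varphi$ is
scalar. This is trivial if $h=1$. For $\USp_n$, it equals
$-\varphi(At_1)\varphi^\tp t_a$ by \eqref{e:Phi}. There $At_1$ is
symmetric and $\varphi$ is odd, so that the $2\times2$ matrix
$\varphi(At_1)\varphi^\tp$ is skew, hence a multiple of $t_a$, and
$t_a^2=-1$. Taking the trace gives $\varphi A\tilde\varphi=-\alpha\nu$
in all cases, and \eqref{e:flip} yields
\[
\Det^{-s/\kappa}(1-A\eta)=(1+\alpha\nu)^{s/\alpha}.
\]
Only the term $\nu^{qh}$ of the binomial series survives $\Omega_h$. Its
coefficient is $\prod_i(s-\alpha i)/(qh)!$, and
$\Omega_h[\nu^{qh}]/(qh)!=\Omega_h[e^\nu]$.

It remains to do this Gaussian integral. For $\U_n$ it is $\Det A$. For
$\Or_n$ we have $\nu=\frac12\varphi(At_1)\varphi^\tp$, and it is a
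constant times $\operatorname{Pf}(At_1)$. For $\USp_n$ we have
$\nu=\varphi_1(At_1)\varphi_2^\tp$ in terms of the two rows of
$\varphi$, and it is a constant times $\Det(At_1)$. At $A=1$ its value
is $1$, so $\Omega_h[e^\nu]=\Det^{1/\alpha}(A)$.
\end{proof}

Both sides of the lemma are polynomials in $A$, so $A$ may have even
entries built from generators outside the cell.

\subsection{Iteration}

For $\ell=0,h,2h,\dots$ define
\[
S_\ell(y,w)=\Det^{-\ell/\kappa}(y)\,
\Det^{-r-\ell/\kappa}(1-y^{-1}w).
\]
The kernel in Lemma~\ref{l:cauchy} is $S_0$.

\begin{prop}\label{p:FF}
Let $\Phi,\tilde\Phi$ be built from $\ell$ orbitals, and let $w$ be a
nilpotent element of $W^1$ not involving their generators. If $F$ is
holomorphic on $\mathcal U$, then
\[
\Omega_\ell\big[F(w+\tilde\Phi\Phi)\big]
=(2\pi)^{q\ell}\,2^{qm}\frac{\vol(K_\ell)}{\vol(K_{\ell+\kappa q})}
\int_{D^1}F(y)\,S_\ell(y,w)\,d\mu(y).
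\]
\end{prop}

\begin{proof}
If $w'$ is nilpotent and does not involve a given cell, then
\[
1-y^{-1}(w'+\eta)=(1-y^{-1}w')\big(1-(y-w')^{-1}\eta\big).
\]
Apply Lemma~\ref{l:cell} with $A=(y-w')^{-1}$ and $s=\kappa r+j$. We
have
\[
\Det^{1/\alpha}(A)=\Det^{-h/\kappa}(y)\,\Det^{-h/\kappa}(1-y^{-1}w'),
\]
and the smallest of the factors $s-\alpha i$ is $j+\alpha-m=j+h$. Thus
\begin{equation}\label{e:step}
\Omega_h\big[S_j(y,w'+\eta)\big]=b_j\,S_{j+h}(y,w'),\qquad
b_j=\prod_{i=0}^{qh-1}(j+h+\alpha i).
\end{equation}
Now express $F(w+\tilde\Phi\Phi)$ by Lemma~\ref{l:cauchy} and use
\eqref{e:step} once for each cell. The result is
\[
\Omega_\ell\big[F(w+\tilde\Phi\Phi)\big]
=\frac{b_0\,b_h\cdots b_{\ell-h}}{\vol(D^1)}
\int_{D^1}F(y)\,S_\ell(y,w)\,d\mu(y).
\]

This explicit constant only has to be rewritten in terms of group
volumes. With $v_j=\vol(K_j)/\vol(K_{j-h})$, formula \eqref{e:sphere} of
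the Appendix says that $b_j=(2\pi)^{qh}v_{j+h}/v_{j+h+\kappa q}$. So the
product telescopes:
\[
b_0\,b_h\cdots b_{\ell-h}
=(2\pi)^{q\ell}\,
\frac{\vol(K_\ell)\vol(K_{\kappa q})}{\vol(K_{\ell+\kappa q})}.
\]
Dividing by $\vol(D^1)=2^{-qm}\vol(K_{\kappa q})$, which is
\eqref{e:volD}, gives the assertion.
\end{proof}

\section{The supersymmetric case}\label{s:susy}

Let $F$ be a function on $D^0\times\mathcal U$ with values in the
Grassmann algebra of $\sigma,\tau$, measurable in $x$ and holomorphic in
$y$. Then \eqref{e:lift} defines $f$ for every $B$ of full rank, hence
almost everywhere.

\begin{thm}\label{t:main}
Let $K_n=\U_n$, $\Or_n$ or $\USp_n$, and let $n\ge\kappa p$. If
$\Omega_n[f]$ is integrable, then the superbosonization formula
\eqref{e:main} holds, and its outer integral converges absolutely.
\end{thm}

\begin{proof}
Fix $x\in D^0$ and take $B=B_0\sqrt x$. Split $\Phi$ into its first
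$\kappa p$ rows $\Phi_\parallel$ and its last $L$ rows $\Phi_\perp$, and
likewise $\tilde\Phi$. Since $B$ is an invertible square matrix followed
by $L$ zero rows, $\sigma=B^\dagger\Phi$ and $\tau=\tilde\Phi B$ can
serve as new generators for the first $\kappa p$ orbitals. As
$Bx^{-1}B^\dagger$ projects onto these orbitals,
\[
\tilde\Phi\Phi=w+\tilde\Phi_\perp\Phi_\perp,\qquad
w:=\tau x^{-1}\sigma=\tilde\Phi_\parallel\Phi_\parallel .
\]
For $x=1$ the change of generators turns $\Omega_{\kappa p}$ into
$\Omega_\sigma$, because by \eqref{e:sign} both give the value $1$ to
$e^{\Trp w}$. For general $x$ there is the further substitution
$(\sigma,\tau)\mapsto(\sqrt x\,\sigma,\tau\sqrt x)$, of determinant
$\Det^{2q}\sqrt x$. Hence
$\Omega_n=\Det^q(x)\,\Omega_\sigma\,\Omega_L$, and
Proposition~\ref{p:FF}, applied to each coefficient of $F$, gives
\begin{equation}\label{e:fiber}
\Omega_n[f](B_0\sqrt x)=(2\pi)^{qL}\,2^{qm}
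\frac{\vol(K_L)}{\vol(K_{L+\kappa q})}\,\Det^q(x)
\int_{D^1}\Omega_\sigma\big[S_L(y,w)\,F(Q)\big]\,d\mu(y).
\end{equation}

Next put $E=\Det(1-y^{-1}w)$. By \eqref{e:flip},
$\Det(1-x^{-1}\sigma y^{-1}\tau)=E^{-1}$, so that
\[
J=\Det^q(x)\,\Det^p(y)\,E^{p-r},\qquad
\SDet Q=\Det(x)\,\Det^{-1}(y)\,E^{-1}.
\]
Since $n/\kappa-p=L/\kappa$, this shows that
\begin{equation}\label{e:kernel}
J\,\SDet^{n/\kappa}(Q)=\Det^{q+n/\kappa}(x)\,S_L(y,w).
\end{equation}

Finally, apply Lemma~\ref{l:polar} to $\psi=\Omega_n[f]$, and insert
\eqref{e:fiber} and \eqref{e:kernel}. Together with the prefactor in
\eqref{e:int}, the constants multiply to
\begin{multline*}
2^{pn}(2\pi)^{-qn}\cdot2^{-p(n+m)}\frac{\vol(K_n)}{\vol(K_L)}
\cdot(2\pi)^{qL}\,2^{qm}\frac{\vol(K_L)}{\vol(K_{L+\kappa q})}\\
=\frac{2^{(q-p)m}}{(2\pi)^{\kappa pq}}\,
\frac{\vol(K_n)}{\vol(K_{n-\kappa p+\kappa q})},
\end{multline*}
and we obtain \eqref{e:main}.
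\end{proof}

\begin{rem}
The main theorem of \cite{LSZ} (Thm.~5.7 there, announced in Sect.~1.2)
is the case where $f$ is a Schwartz function of $Z$ and $F$ is any
entire function satisfying \eqref{e:lift}. It is contained in
Theorem~\ref{t:main}. As in \cite{LSZ}, no decay is asked of $F$, and
the integral over $D^0$ is taken last. Equation \eqref{e:fiber} shows
that the inner integral is independent of the choice of $F$ for each $x$
separately.
\end{rem}

\section{Appendix: volumes}

\begin{lem}
With the normalizations of Sect.~1.2,
\begin{gather}
v_j:=\frac{\vol(K_j)}{\vol(K_{j-h})}
=2^m\,\frac{(2\pi/\alpha)^{j/\alpha}}{\Gamma(j/\alpha)}
\qquad(j=h,2h,\dots),\label{e:sphere}\\
\vol(D^1)=2^{-qm}\vol(K_{\kappa q}).\label{e:volD}
\end{gather}
\end{lem}

\begin{proof}
The quotient $K_j/K_{j-h}$ is the unit sphere in $\mathbb C^j$,
$\mathbb R^j$ or $\mathbb H^{j/2}$, whose round volume is
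$2\pi^{j/\alpha}/\Gamma(j/\alpha)$. Write a tangent vector in the block
form used in \eqref{e:diff}, with $a$ of size $h\times h$. Its squared
length is $h^{-1}\Tr(a^\dagger a+c^\dagger c)$ in the round metric and
$\kappa^{-1}\Tr(a^\dagger a+2c^\dagger c)$ in the quotient metric. For
$\Or_j$ these agree, as $a=0$. For $\U_j$ and $\USp_j$ the $2(j-h)$ real
directions of $c$ are stretched by $\sqrt2$, which contributes
$2^{j-h}$. This proves \eqref{e:sphere}.

For $\U_n$, equation \eqref{e:volD} holds by definition. Otherwise
$D^1=\U_{2q}/K'$, where $K'=\USp_{2q}$ for $K_n=\Or_n$, and $K'$ is
conjugate to $\Or_{2q}$ for $K_n=\USp_n$. In the metric
$\frac12\Tr\xi^\dagger\xi$ the group $\U_{2q}$ has volume
$2^{-2q^2}\vol(\U_{2q})$. The differential
$\xi\mapsto\xi+t_1\xi^\tp t_1^{-1}$ of the orbit map is twice the
orthogonal projection onto the tangent space of $D^1$, which has
dimension $2q^2-qm$. Hence
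\[
\vol(D^1)=2^{-qm}\vol(\U_{2q})/\vol(K').
\]
By \eqref{e:sphere} and the duplication formula for $\Gamma$, we have
$v^{\Or}_{2i-1}v^{\Or}_{2i}=2v^{\U}_{2i-1}$ and
$v^{\USp}_{2i}=\frac12v^{\U}_{2i}$. Multiplying over $i=1,\dots,q$ gives
$\vol(\U_{2q})=\vol(\Or_{2q})\vol(\USp_{2q})$, and \eqref{e:volD}
follows.
\end{proof}

\end{document}
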